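\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\numberwithin{equation}{section}

\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\Curl}{\operatorname{Curl}}
\newcommand{\err}{\operatorname{err}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{conditionS}{Condition S}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Three-node plate triangles]
{Shear locking of three-node plate triangles: the MITC3+ and DKMT elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The MITC3+ and DKMT triangles for the clamped Reissner--Mindlin plate are
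analysed for all thicknesses $t$ and mesh sizes $h$. Under four elementwise
conditions, the energy error is controlled by best approximations with
piecewise constants and a load term, with no regularity assumption.
It follows that DKMT is locking-free. In contrast, MITC3+ with any fixed
tying distance $d>0$ locks on almost every triangulation of a simply connected
polygon. It converges on all shape-regular meshes if $dh^2/t\to0$, and this
condition is necessary on three-direction meshes, where the critical scaling
leads to an explicit sixth-order equation. The mesh sequences on which MITC3+
is locking-free are characterised, and it is shown that the choice
$d\lesssim t/h$ removes the locking on all shape-regular meshes.
\end{abstract}

\maketitle

\section{Introduction and main results}

Triangles with one deflection and two rotations per vertex are the simplest
elements for the Reissner--Mindlin plate. They are also prone to shear
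locking, the loss of accuracy as the thickness tends to zero. Two widely used
remedies are the discrete Kirchhoff--Mindlin triangle (DKMT) of Katili
\cite{Katili} and the MITC3+ element of Lee, Lee, and Bathe \cite{LLB}. Their
accuracy for thin plates has been tested extensively \cite{LLB,KLLB,KMBK}.
To our knowledge, however, no error estimate is known for either element, and
it has been open whether they are locking-free. This paper settles the
question for clamped plates. The answer is positive for DKMT and negative for
MITC3+.

Let $\Omega\subset\R^2$ be a bounded, connected Lipschitz polygon, and let
$f\in L^2(\Omega)$. With the symmetric gradient $\varepsilon$ and a Poisson
ratio $0\le\nu<1/2$, set
\[
 \mathbb C\varepsilon\coloneqq(1-\nu)\varepsilon
   +\nu(\operatorname{tr}\varepsilon)\operatorname{id},
 \qquad
 a(\theta,\eta)\coloneqq(\mathbb C\varepsilon(\theta),\varepsilon(\eta)).
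\]
The parameter $t\in(0,1]$ is the square root of the ratio of flexural to shear
rigidity, and is proportional to the thickness. The deflection
$w\in H^1_0(\Omega)$, the rotation $\theta\in[H^1_0(\Omega)]^2$, and the shear
force $\gamma\coloneqq t^{-2}(\nabla w-\theta)$ satisfy
\begin{equation}\label{e:rm}
 a(\theta,\eta)+(\gamma,\nabla v-\eta)=(f,v)
 \quad\text{for all }(v,\eta)\in H^1_0(\Omega)\times[H^1_0(\Omega)]^2.
\end{equation}
The Kirchhoff solution $u_0\in H^2_0(\Omega)$ is defined by $\Delta^2u_0=f$.

Let $\Tcal$ be a shape-regular triangulation of $\Omega$ with piecewise
constant mesh size $h$. Let $S^1_0$ be the space of continuous piecewise affine
functions that vanish on $\partial\Omega$, and let
$V_h\coloneqq S^1_0\times[S^1_0]^2$. On a triangle $T$, let $R$ be the
interpolation onto $N(T)\coloneqq\{c+b\,x^\perp: c\in\R^2,\ b\in\R\}$ that
preserves the integrals of the tangential component over the three edges. The
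\emph{shear gap} of $U=(v,\eta)\in V_h$ is
\[
 g(U)\coloneqq\nabla v-R\eta .
\]
We describe an element by two linear maps on each triangle,
$B:N(T)\to[P_3(T)]^2$ and $\Gamma:N(T)\to N(T)$. The first enriches the
rotation. We require that $Bg$ vanishes at the vertices and that
$Bg(U)\in[H^1_0(\Omega)]^2$ for all $U\in V_h$. The second produces the assumed
shear strain. With $\Theta(U)\coloneqq\eta+Bg(U)$, define
\[
 a_h(U,U')\coloneqq a(\Theta(U),\Theta(U'))
    +t^{-2}(\Gamma g(U),\Gamma g(U')),
 \qquad \|U\|_h^2\coloneqq a_h(U,U).
\]
The discrete solution $U_h=(w_h,\eta_h)\in V_h$ satisfies
\begin{equation}\label{e:discrete}
 a_h(U_h,U)=(f,v)\quad\text{for all }U=(v,\eta)\in V_h .
\end{equation}
With $\theta_h\coloneqq\Theta(U_h)$ and
$\gamma_h\coloneqq t^{-2}\Gamma g(U_h)$, the energy error is
\[
 \err\coloneqq\|\nabla(\theta-\theta_h)\|+t\|\gamma-\gamma_h\| .
\]
An element is \emph{locking-free} on a sequence of meshes if
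$\sup_{0<t\le1}\err\to0$ along the sequence for every $f\in L^2(\Omega)$.
We write $\Pi_0$ for the $L^2$ projection onto piecewise constants and
abbreviate $\bar g\coloneqq\Pi_0g$.

\begin{conditionS}
There is a number $\delta\in[0,1]$ such that all $T\in\Tcal$ and $g\in N(T)$
satisfy
\begin{enumerate}[label=(S\arabic*),itemsep=0.4em]
\item $\|\nabla Bg\|_T\lesssim h_T(h_T+t)^{-2}\|g\|_T$,
\item $\|\Gamma g\|_T\lesssim t(h_T+t)^{-1}\|g\|_T+\delta\|g-\bar g\|_T$,
\item $\|g-\Gamma g\|_T\lesssim h_T(h_T+t)^{-1}\|g\|_T+\|g-\bar g\|_T$,
\item $(h_T+t)^{-1}\|g\|_T\lesssim
   \|\nabla Bg\|_T+t^{-1}\|\Gamma g\|_T+h_T^{-1}\|g-\bar g\|_T$.
\end{enumerate}
\end{conditionS}

The number $\delta$ measures how strongly the element resists the twisting
mode $g-\bar g$. We show in Section~\ref{s:elements} that DKMT satisfies
Condition~S with $\delta=0$. The MITC3+ element contains a \emph{tying
distance} $d\in[0,1/6]$, fixed at $10^{-4}$ in \cite{LLB}, and satisfies the
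condition with $\delta=6d$.

\begin{theorem}[a~priori]\label{t:apriori}
Under Condition~S, problem \eqref{e:discrete} has a unique solution, and
\[
 \err\lesssim\Ecal\coloneqq
 \|(1+\delta h/t)(1-\Pi_0)\nabla\theta\|
 +\|(t+\delta h)(1-\Pi_0)\gamma\|+\|h^2f\| .
\]
\end{theorem}

On convex domains this gives the optimal order $h$ for DKMT and the order
$h+dh^2/t$ for MITC3+. The next result shows that the quantity $dh^2/t$ decides
whether MITC3+ converges. To state it, fix $\xi_1,\xi_2,\xi_3\in\R^2$ with
\[
 \xi_1+\xi_2+\xi_3=0,\qquad \max_k|\xi_k|=1,\qquad
 \alpha\coloneqq\tfrac12\det(\xi_1,\xi_2)>0 .
\]
The \emph{three-direction mesh} of size $h$ consists of the triangles
$\pm\operatorname{conv}\{0,h\xi_1,-h\xi_3\}$ and their translates by
$h(\mathbb Z\xi_1+\mathbb Z\xi_2)$. When we use it, $\Omega$ is assumed to be a
union of such triangles. With functions extended by zero outside $\Omega$, set
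\[
 \Dcal\coloneqq\partial_{\xi_1}\partial_{\xi_2}\partial_{\xi_3},\quad
 m\coloneqq\frac{|\xi_1|^2+|\xi_2|^2+|\xi_3|^2}{64\alpha^2},\quad
 X_\Dcal\coloneqq\{u\in H^2_0(\Omega):\Dcal u\in L^2(\R^2)\}.
\]
For $0<\kappa<\infty$, let $u_\kappa\in X_\Dcal$ be the solution to
\begin{equation}\label{e:sixth}
 a(\nabla u_\kappa,\nabla u)+m\kappa^2(\Dcal u_\kappa,\Dcal u)=(f,u)
 \quad\text{for all }u\in X_\Dcal .
\end{equation}
This is a weak form of $\Delta^2u_\kappa-m\kappa^2\Dcal^2u_\kappa=f$. We also
set $u_\infty\coloneqq0$.

\begin{theorem}[threshold]\label{t:threshold}
Let $(\Tcal_j)$ be uniformly shape-regular triangulations with maximal mesh
sizes $h_j\to0$, and let $t_j\in(0,1]$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If Condition~S holds uniformly with parameters $\delta_j$ and
$\delta_jh_j^2/t_j\to0$, then $\err\to0$ for every $f\in L^2(\Omega)$.
\item Consider MITC3+ with tying distances $d_j$ on three-direction meshes, and
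suppose that $d_jh_j^2/t_j\to\kappa\in(0,\infty]$. Then the discrete
deflections and rotations converge in $H^1$ to $u_\kappa$ and
$\nabla u_\kappa$. For every $f\ne0$ we have $u_\kappa\neq u_0$, and $\err$
does not tend to zero.
\end{enumerate}
\end{theorem}

The failure is not confined to structured meshes. It is governed by the space
$Q(\Tcal)\coloneqq H^2_0(\Omega)\cap P_2(\Tcal)$ of clamped $C^1$ piecewise
quadratics.

\begin{theorem}[generic locking]\label{t:generic}
Let $\Omega$ be simply connected, and consider MITC3+ with a fixed $d>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The element is locking-free on uniformly shape-regular triangulations
$(\Tcal_j)$ with $h_j\to0$ if and only if
$\min_{q\in Q(\Tcal_j)}\|D^2(u-q)\|\to0$ for every $u\in H^2_0(\Omega)$.
\item Fix the connectivity and the boundary vertices of a triangulation of
$\Omega$. For Lebesgue-almost every position of the interior vertices that
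yields a triangulation $\Tcal$, we have $Q(\Tcal)=\{0\}$. On such a mesh,
\[
 \lim_{t\to0}\Pi_0\nabla\theta_h=0
 \qquad\text{and}\qquad
 \liminf_{t\to0}\err\ge\|\Pi_0D^2u_0\|
 \qquad\text{for every }f\in L^2(\Omega).
\]
\end{enumerate}
\end{theorem}

Thus, on almost every mesh, the mean bending moment computed by MITC3+ on each
triangle vanishes in the thin limit, whatever the load.

The closest earlier analysis is that of Lyly \cite{Lyly}. It proves stability
and optimal convergence for a class containing the stabilised MITC3 element
\cite{BFS}, the MIN3 element \cite{TH}, and the T3BL element; see also
\cite{MingShi,Liu}. After static condensation, MITC3+ with $d=0$ closely
resembles that class, so its convergence for smooth solutions is to be
expected from \cite{Lyly}. For $d>0$ it has an unstabilised term and lies
outside the class. The designers of MITC3+ chose $d$ small in order to soften
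exactly this term \cite{LLB,LJLB}, and our theorems determine what the
remaining stiffness does. The DKMT element is a restriction of the
Dur\'an--Liberman element \cite{DL} to a $t$-dependent subspace without edge
unknowns, and the estimates for the full space do not carry over to a
subspace. Other extensions of Kirchhoff elements are studied in \cite{KIT}.

We avoid regularity assumptions by using a~posteriori techniques in the
a~priori analysis, following Gudi \cite{Gudi}. For the Kirchhoff plate and the
discrete Kirchhoff triangle, which is the limit of DKMT at $t=0$, a bound by
piecewise constant approximation is due to Gallistl and Tran \cite{GT}.
Lemma~\ref{l:jump} below uses their treatment of the mixed component of the
moment jump. The obstruction $\Dcal$ on three-direction meshes is familiar
from spline theory \cite{dBH} and from the locking of linear elements in
elasticity \cite{BS}. The generic dimension of $C^1$ quadratics was determined
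by Whiteley \cite{Whiteley91}, and Lemma~\ref{l:generic} adapts his vertex
splitting \cite{Whiteley90} to a fixed boundary.

\medskip
The $L^2$ inner product and norm over a set $\omega$ are $(\cdot,\cdot)_\omega$
and $\|\cdot\|_\omega$, without index if $\omega=\Omega$. We write
$x^\perp=(-x_2,x_1)$, $\rot\eta=\partial_1\eta_2-\partial_2\eta_1$, and
$\Curl\varphi=(\partial_2\varphi,-\partial_1\varphi)$. A triangle $T$ has
diameter $h_T$, centroid $x_T$, barycentric coordinates $\lambda_k$, and bubble
$b_T=27\lambda_1\lambda_2\lambda_3$. The patch $\omega_T$ is formed by the
triangles that meet $T$, and $\omega_E$ by the two triangles at an interior
edge $E$. Nodal interpolation onto $S^1_0$ is denoted by $I$. Constants hidden
in $\lesssim$ and $\approx$ may depend on $\Omega$, $\nu$, the shape
regularity, and the constants in Condition~S. They do not depend on $h$, $t$,
$\delta$, $d$, or $f$.

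Section~\ref{s:prelim} collects the estimates needed for
Theorem~\ref{t:apriori}, which is proved in Section~\ref{s:apriori}.
Section~\ref{s:elements} verifies Condition~S for the two elements.
Theorems~\ref{t:threshold} and~\ref{t:generic} are proved in
Sections~\ref{s:threshold} and~\ref{s:generic}, and Section~\ref{s:remarks}
discusses further elements and limitations.

\section{Stability, interpolation, and consistency}\label{s:prelim}

The operator $R$ reproduces constants and satisfies $R\nabla q=\nabla Iq$ for
continuous, piecewise smooth $q$ that vanish on $\partial\Omega$. For an affine
field $\eta$ on $T$, scaling shows
\begin{equation}\label{e:R}
 \|R\eta\|_T\lesssim\|\eta\|_T,\qquad
 \|\eta-R\eta\|_T\lesssim h_T\|\nabla\eta\|_T .
\end{equation}
By Stokes' theorem, $\rot R\eta=\rot\eta$. The gap $g=g(v,\eta)$ therefore
satisfies $g-\bar g=-\frac12(\rot\eta)(x-x_T)^\perp$ on $T$. Since
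$\int_T|x-x_T|^2=|T|\sum_{E\subset\partial T}|E|^2/36$, we obtain
\begin{equation}\label{e:twist}
 \|g-\bar g\|_T^2
 =\frac1{144}\sum_{E\subset\partial T}|E|^2\,\|\rot\eta\|_T^2 .
\end{equation}

\begin{lemma}[stability]\label{l:stab}
Under Condition~S, every $U=(v,\eta)\in V_h$ with gap $g$ satisfies
\[
 \|\nabla v\|+\|\nabla\eta\|+\|\nabla Bg\|+\|(h+t)^{-1}g\|+\|h^{-1}Bg\|
 \lesssim\|U\|_h .
\]
In particular, \eqref{e:discrete} is uniquely solvable and
$\|U_h\|_h\lesssim\|f\|$.
\end{lemma}
\begin{proof}
On each triangle, $\eta$ is the nodal interpolant of the cubic field
$\Theta(U)$. Scaling gives
\[
 \|\nabla\eta\|_T+\|\nabla Bg\|_T+h_T^{-1}\|Bg\|_T
 \lesssim\|\nabla\Theta(U)\|_T,
\]
and Korn's inequality gives $\|\nabla\Theta(U)\|\lesssim\|U\|_h$. The bound for
$g$ follows from (S4) and \eqref{e:twist}. The bound for $\nabla v=g+R\eta$
follows from \eqref{e:R} and Friedrichs' inequality.
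\end{proof}

The remaining lemmas concern the exact solution. Let
$M\coloneqq\mathbb C\varepsilon(\theta)$ and
\[
 e_T\coloneqq\|(1-\Pi_0)\nabla\theta\|_T+t\|(1-\Pi_0)\gamma\|_T,
 \qquad e(\omega)^2\coloneqq\sum_{T\subset\omega}e_T^2 .
\]
The shear force is approximated only where the mesh resolves the thickness.
We set
\[
 \gamma^*|_T\coloneqq\bar\gamma|_T\ \text{ if }h_T\le t,
 \qquad \gamma^*|_T\coloneqq0\ \text{ if }h_T>t .
\]

\begin{lemma}[element means]\label{l:means}
Every $T\in\Tcal$ satisfies
\[
 h_T\|\gamma^*\|_T+t\|\gamma-\gamma^*\|_T\lesssim e_T,
 \qquad
 h_T\|\Pi_0\rot\theta\|_T\lesssim(h_T+t)e_T .
\]
\end{lemma}
\begin{proof}
Test \eqref{e:rm} with $v=0$ and $\eta=b_T\bar\gamma$. This gives
$(\gamma,\eta)_T=(M-\Pi_0M,\nabla\eta)_T$, whence
\[
 \|\bar\gamma\|_T\lesssim
 \|\gamma-\bar\gamma\|_T+h_T^{-1}\|(1-\Pi_0)\nabla\theta\|_T .
\]
Thus $\min\{h_T,t\}\|\bar\gamma\|_T\lesssim e_T$, which proves the first claim.
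Next, $\theta=\nabla w-t^2\gamma$, and $\Curl b_T$ is orthogonal to gradients
on $T$. Hence
\[
 (\rot\theta,b_T)_T=(\theta,\Curl b_T)_T
 =-t^2(\gamma-\bar\gamma,\Curl b_T)_T .
\]
Therefore $h_T\|\Pi_0\rot\theta\|_T\lesssim
h_T\|(1-\Pi_0)\nabla\theta\|_T+t^2\|\gamma-\bar\gamma\|_T$.
\end{proof}

\begin{lemma}[moment jumps]\label{l:jump}
Let $E$ be the common edge of $T_+$ and $T_-$, and suppose $h_{T_\pm}>t$. Then
there is a constant matrix $M_*$ with
\[
 \|M-M_*\|_{\omega_E}\lesssim e(\omega_E)+\|h^2f\|_{\omega_E} .
\]
\end{lemma}
\begin{proof}
Let $\tau$ be a unit tangent of $E$, let $n$ be the unit normal pointing out of
$T_+$, and let
$G\coloneqq\Pi_0\nabla\theta|_{T_+}-\Pi_0\nabla\theta|_{T_-}$. It suffices to
bound $|E|\,|G|$ by the asserted right-hand side, because we can then take
$M_*=\Pi_0M|_{T_+}$.

Let $b_E$ be the quadratic edge bubble. For $k=1,2$ we have
$(\nabla\theta_k,\Curl b_E)=0$, while
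$(\Pi_0\nabla\theta_k,\Curl b_E)=\pm(G\tau)_k\int_Eb_E$. Hence
$|E|\,|G\tau|\lesssim e(\omega_E)$. Since $h_{T_\pm}>t$, Lemma~\ref{l:means}
gives the same bound for the skew-symmetric part of $G$. As in
\cite[Lemma~2.4]{GT}, this controls the mixed entry $\tau\cdot Gn$, so that
\begin{equation}\label{e:G}
 |E|\,\big|G-(n\cdot Gn)\,n\otimes n\big|\lesssim e(\omega_E).
\end{equation}

Let $\lambda_1^\pm,\lambda_2^\pm$ be the barycentric coordinates in $T_\pm$ of
the endpoints of $E$, extended as affine functions. Let $\ell$ be the signed
distance from the line through $E$, divided by $|E|$. Then
$\varphi\coloneqq\ell\,(\lambda_1^+\lambda_2^+\lambda_1^-\lambda_2^-)^2$
belongs to $H^2_0(\omega_E)$ and vanishes on $E$. It satisfies
$|\int_E\partial_n\varphi|\approx1$, $\|\varphi\|_{\omega_E}\lesssim|E|$, and
$\|D^2\varphi\|_{\omega_E}\lesssim|E|^{-1}$. Testing \eqref{e:rm} with
$(\varphi,\nabla\varphi)$ and integrating by parts piecewise yields
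\[
 n\cdot(\mathbb C\operatorname{sym}G)n\int_E\partial_n\varphi
 =(\Pi_0M,D^2\varphi)=(f,\varphi)-(M-\Pi_0M,D^2\varphi).
\]
Thus $|E|\,|n\cdot(\mathbb C\operatorname{sym}G)n|\lesssim
e(\omega_E)+\|h^2f\|_{\omega_E}$. Because $n\cdot\mathbb C(n\otimes n)n=1$,
this and \eqref{e:G} bound the last entry $n\cdot Gn$.
\end{proof}

\begin{lemma}[interpolation]\label{l:interp}
There is $U_I=(v_I,\eta_I)\in V_h$ whose gap $g_I$ satisfies, for all
$T\in\Tcal$,
\[
 \|\nabla(\theta-\eta_I)\|_T+(h_T+t)^{-1}\|g_I-t^2\gamma^*\|_T
 \lesssim e(\omega_T).
\]
\end{lemma}
\begin{proof}
We use Veeser's localisation of best approximation errors \cite{Veeser}: for
$\varphi\in H^1_0(\Omega)$ and $k\in\{1,2\}$ there is
$J_k\varphi\in H^1_0(\Omega)\cap P_k(\Tcal)$ with
\begin{equation}\label{e:veeser}
 h_T^{-1}\|\varphi-J_k\varphi\|_T+\|\nabla(\varphi-J_k\varphi)\|_T
 \lesssim\sum_{K\subset\omega_T}\min_{p\in P_k(K)}\|\nabla(\varphi-p)\|_K .
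\end{equation}
Indeed, let $p_K$ be the minimiser on $K$ with the same mean as $\varphi$. The
Poincar\'e and trace inequalities give
$\|\varphi-p_K\|_{\partial K}\lesssim h_K^{1/2}\|\nabla(\varphi-p_K)\|_K$. This
bounds the jumps and boundary values of the $p_K$, and averaging at the
interior Lagrange nodes yields \eqref{e:veeser}.

On $K\in\Tcal$, choose $p\in P_2(K)$ with
$\nabla p=t^2\bar\gamma+\bar\theta+(\Pi_0\varepsilon(\theta))(x-x_K)$. Since
$\nabla w=t^2\gamma+\theta$, the Poincar\'e inequality and Lemma~\ref{l:means}
show
\[
 \|\nabla(w-p)\|_K\lesssim t^2\|\gamma-\bar\gamma\|_K
 +h_K\|(1-\Pi_0)\nabla\theta\|_K+h_K\|\Pi_0\rot\theta\|_K
 \lesssim(h_K+t)e_K .
\]
Set $\eta_I\coloneqq J_1\theta$ and $v_I\coloneqq IJ_2w$. Then
$g_I-t^2\gamma^*=R(\nabla J_2w-\eta_I-t^2\gamma^*)$ on $T$, and \eqref{e:R}
implies
\[
 \|g_I-t^2\gamma^*\|_T\lesssim
 \|\nabla(J_2w-w)\|_T+\|\theta-\eta_I\|_T+t^2\|\gamma-\gamma^*\|_T .
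\]
The claim follows from \eqref{e:veeser} and Lemma~\ref{l:means}.
\end{proof}

On nonconvex domains, $\|\gamma\|$ need not stay bounded as $t\to0$. The next
lemma replaces such a bound.

\begin{lemma}[consistency of the shear force]\label{l:cons}
Let $\zeta$ be a piecewise cubic vector field whose tangential component is
continuous across interior edges and vanishes on $\partial\Omega$. Then
\[
 |(\gamma-\gamma^*,\zeta)|\lesssim
 \big(e(\Omega)+\|h^2f\|\big)\,\|(h+t)^{-1}\zeta\| .
\]
\end{lemma}
\begin{proof}
The local basis of the rotated Brezzi--Douglas--Marini element \cite{BBF} gives
a splitting $\zeta=\sum_\omega\zeta_\omega$. Here $\omega$ runs through the
triangles and the patches of interior edges. Each $\zeta_\omega$ is a field of
the same kind, is supported in $\omega$, and satisfies
$\|\zeta_\omega\|\lesssim\|\zeta\|_\omega$. Let $h_\omega$ be the diameter of
$\omega$. By finite overlap, it suffices to prove
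\begin{equation}\label{e:local}
 |(\gamma-\gamma^*,\zeta_\omega)|\lesssim
 \big(e(\omega)+\|h^2f\|_\omega\big)(h_\omega+t)^{-1}\|\zeta_\omega\| .
\end{equation}
If $h_T\le t$ for some $T\subset\omega$, then $h_\omega+t\approx t$, and
\eqref{e:local} follows from Lemma~\ref{l:means}.

Otherwise, $\gamma^*=0$ in $\omega$ and $h_\omega+t\approx h_\omega$. The set
$\omega$ is star-shaped with respect to a disc of radius comparable to
$h_\omega$, and $\int_\omega\rot\zeta_\omega=0$. Bogovskii's theorem
\cite[Lemma~III.3.1]{Galdi}, applied after a rotation by $\pi/2$, provides
$\psi\in[H^1_0(\omega)]^2$ with
\[
 \rot\psi=\rot\zeta_\omega,\qquad
 \|\nabla\psi\|\lesssim\|\rot\zeta_\omega\|
 \lesssim h_\omega^{-1}\|\zeta_\omega\| .
\]
The field $\zeta_\omega-\psi$ is irrotational and has zero tangential trace on
$\partial\omega$. It therefore equals $\nabla\varphi$ for some
$\varphi\in H^1_0(\omega)$, and
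$\|\varphi\|\lesssim h_\omega\|\zeta_\omega\|$ by Friedrichs' inequality. For
every constant matrix $M_*$, equation \eqref{e:rm} gives
\[
 (\gamma,\zeta_\omega)=(f,\varphi)+a(\theta,\psi)
 =(f,\varphi)+(M-M_*,\nabla\psi)_\omega .
\]
Take $M_*=\Pi_0M|_\omega$ if $\omega$ is a triangle, and the matrix from
Lemma~\ref{l:jump} otherwise. This proves \eqref{e:local}.
\end{proof}

\section{A~priori error analysis}\label{s:apriori}

\begin{proof}[Proof of Theorem~\ref{t:apriori}]
Take $U_I$ from Lemma~\ref{l:interp}, and set
$\theta_I\coloneqq\Theta(U_I)$ and $\gamma_I\coloneqq t^{-2}\Gamma g_I$. By
(S1),
\[
 \|\nabla Bg_I\|_T\lesssim
 (h_T+t)^{-1}\|g_I-t^2\gamma^*\|_T+h_T\|\gamma^*\|_T .
\]
We apply (S2) and (S3) to the two terms of
$\gamma_I-\gamma^*=t^{-2}\Gamma(g_I-t^2\gamma^*)+(\Gamma\gamma^*-\gamma^*)$ and
obtain
\[
 t\|\gamma_I-\gamma^*\|_T\lesssim
 \big((h_T+t)^{-1}+\delta/t\big)\|g_I-t^2\gamma^*\|_T+h_T\|\gamma^*\|_T .
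\]
By Lemmas~\ref{l:means} and~\ref{l:interp}, both right-hand sides are
$\lesssim(1+\delta h_T/t)e(\omega_T)$. Neighbouring triangles have comparable
diameters, so summation yields
\begin{equation}\label{e:interr}
 \|\nabla(\theta-\theta_I)\|+t\|\gamma_I-\gamma^*\|
 +t\|\gamma-\gamma^*\|+\|h\gamma^*\|\lesssim\Ecal .
\end{equation}

Let $U=(v,\eta)\coloneqq U_I-U_h$, $g\coloneqq g(U)$, and
$\zeta\coloneqq\nabla v-\Theta(U)$. Testing \eqref{e:rm} with $(v,\Theta(U))$
and \eqref{e:discrete} with $U$ gives
\begin{equation}\label{e:erroreq}
\begin{aligned}
 \|U\|_h^2&=a_h(U_I,U)-(f,v)\\
 &=a(\theta_I-\theta,\Theta(U))+(\gamma_I-\gamma^*,\Gamma g)
   +(\gamma^*,\Gamma g-\zeta)-(\gamma-\gamma^*,\zeta).
\end{aligned}
\end{equation}
The first two terms are $\lesssim\Ecal\|U\|_h$ by \eqref{e:interr}. Since
$g-\zeta=\eta-R\eta+Bg$, it follows from \eqref{e:R}, \eqref{e:twist}, (S3),
and Lemma~\ref{l:stab} that
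\[
 \|h^{-1}(g-\zeta)\|+\|h^{-1}(g-\Gamma g)\|+\|(h+t)^{-1}\zeta\|
 \lesssim\|U\|_h .
\]
Hence the third term in \eqref{e:erroreq} is
$\lesssim\|h\gamma^*\|\,\|U\|_h\lesssim\Ecal\|U\|_h$. Lemma~\ref{l:cons} gives
the same bound for the fourth term. We conclude that
$\|U\|_h\lesssim\Ecal$. By Korn's inequality,
$\|\nabla(\theta_I-\theta_h)\|+t\|\gamma_I-\gamma_h\|\lesssim\|U\|_h$, and
\eqref{e:interr} completes the proof.
\end{proof}

\begin{remark}[deflection]
In the notation of Lemma~\ref{l:interp},
\[
 \nabla(J_2w-v_I)=(1-R)(\nabla J_2w-\eta_I-t^2\gamma^*)+(1-R)\eta_I .
\]
Together with \eqref{e:R} and $\|\nabla(v_I-w_h)\|\lesssim\Ecal$, this shows
$\|\nabla(w-w_h)\|\lesssim\Ecal+h_{\max}\|f\|$, where $h_{\max}$ is the maximal
mesh size.
\end{remark}

\section{The DKMT and MITC3+ elements}\label{s:elements}

\subsection*{DKMT}
For an edge $E$ of $T$ with unit tangent $\tau_E$, let
$g_E\coloneqq\int_Eg\cdot\tau_E$. Let $N_E$ be the basis of $N(T)$ dual to
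these functionals, and let $b_E$ be the quadratic edge bubble with
$\int_Eb_E=1$. The DKMT element \cite{Katili} adds a multiple of $b_E\tau_E$ to
the rotation. The multiple is chosen so that the gap on $E$ is shared between
bending and shear in the ratio $1:\phi_E$, where $\phi_E=12t^2/|E|^2$. In our
notation,
\[
 Bg=\sum_E\frac{g_E}{1+\phi_E}\,b_E\tau_E,\qquad
 \Gamma g=\sum_E\frac{\phi_E\,g_E}{1+\phi_E}\,N_E .
\]
For $g=g(U)$, the numbers $g_E$ are single-valued and vanish on boundary edges.
Thus $Bg(U)\in[H^1_0(\Omega)]^2$.

\begin{lemma}[Condition S for DKMT]\label{l:dkmt}
The DKMT element satisfies Condition~S with $\delta=0$.
\end{lemma}
\begin{proof}
We have $\|g\|_T^2\approx\sum_Eg_E^2$ and
$1+\phi_E\approx(h_T+t)^2/h_T^2$. Scaling gives
\[
 h_T\|\nabla Bg\|_T\approx\|g-\Gamma g\|_T
 \approx\frac{h_T^2}{(h_T+t)^2}\|g\|_T,
 \qquad
 \|\Gamma g\|_T\approx\frac{t^2}{(h_T+t)^2}\|g\|_T .
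\]
These relations imply (S1)--(S4).
\end{proof}

\subsection*{MITC3+}
In this element \cite{LLB}, the rotation on $T$ is $\eta+b_T\beta$ with an
additional unknown $\beta\in\R^2$. The shear strain
$\sigma=\nabla v-\eta-b_T\beta$ is replaced by an assumed strain $\hat\sigma$.
In covariant components on the reference triangle
$\operatorname{conv}\{(0,0),(1,0),(0,1)\}$,
\begin{equation}\label{e:tying}
\begin{aligned}
 \hat\sigma_1&=\tfrac13\big(2\sigma_1(p_2)-\sigma_2(p_2)
      +\sigma_1(p_3)+\sigma_2(p_3)\big)+c\,(x_2-\tfrac13),\\
 \hat\sigma_2&=\tfrac13\big(2\sigma_2(p_1)-\sigma_1(p_1)
      +\sigma_1(p_3)+\sigma_2(p_3)\big)-c\,(x_1-\tfrac13),\\
 c&=\sigma_1(p_6)-\sigma_1(p_4)-\sigma_2(p_6)+\sigma_2(p_5).
\end{aligned}
\end{equation}
The tying points are
\begin{gather*}
 p_1=(\tfrac16,\tfrac23),\qquad p_2=(\tfrac23,\tfrac16),\qquad
 p_3=(\tfrac16,\tfrac16),\\
 p_4=(\tfrac13+d,\tfrac13-2d),\qquad p_5=(\tfrac13-2d,\tfrac13+d),\qquad
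 p_6=(\tfrac13+d,\tfrac13+d).
\end{gather*}
The discrete solution minimises the plate energy with $\hat\sigma$ in place of
$\sigma$.

\begin{lemma}[Condition S for MITC3+]\label{l:mitc}
After elimination of $\beta$, the MITC3+ method is \eqref{e:discrete} with
\begin{equation}\label{e:mitc}
 Bg=2b_T\,H_T(t^2+H_T)^{-1}\bar g,\qquad
 \Gamma g=t^2(t^2+H_T)^{-1}\bar g+6d\,(g-\bar g).
\end{equation}
Here $H_T$ is a symmetric $2\times2$ matrix with eigenvalues $\approx h_T^2$.
Condition~S holds with $\delta=6d$. If the tying distance is chosen
elementwise with $d_T\lesssim t/h_T$, then Condition~S holds with $\delta=0$.
\end{lemma}
\begin{proof}
First let $\sigma$ be affine on the reference triangle, with
$G_{ik}=\partial_k\sigma_i$. Inserting the tying points in \eqref{e:tying}
gives $c=3d(G_{12}-G_{21})$ and
\[
 \Pi_0\hat\sigma=\bar\sigma
 +\tfrac16\big(G_{11}-G_{12}-G_{21},\;G_{22}-G_{12}-G_{21}\big).
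\]
The field $R\sigma$ has the same form with $\frac12(G_{12}-G_{21})$ in place of
$c$. Matching its tangential components at the midpoints $(\frac12,0)$ and
$(0,\frac12)$ shows that it has the same mean as $\hat\sigma$. Hence
$\hat\sigma=\Pi_0R\sigma+6d(1-\Pi_0)R\sigma$.

The bubble $b_T$ equals $1/2$ at $p_1,p_2,p_3$ and takes a common value at
$p_4,p_5,p_6$. Thus $\sigma=b_T\beta$ gives $\hat\sigma=\beta/2$. Both $R$ and
$\Pi_0$ commute with the covariant transformation. On any triangle, the assumed
strain is therefore
\[
 \hat\sigma=\bar g-\beta/2+6d\,(g-\bar g),\qquad g=g(v,\eta).
\]

Define $K_T$ by $K_T\beta\cdot\beta'=a(b_T\beta,b_T\beta')$. Its eigenvalues
are $\approx1$ by Korn's inequality in $H^1_0(T)$. Since $\int_T\nabla b_T=0$,
we have $a(\eta,b_T\beta)=0$. Minimisation with respect to $\beta$ thus gives
$K_T\beta=\frac12t^{-2}|T|(\bar g-\beta/2)$. With
$H_T\coloneqq|T|K_T^{-1}/4$, this is \eqref{e:mitc}. Consequently,
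\[
 h_T\|\nabla Bg\|_T\approx\|\bar g-\Pi_0\Gamma g\|_T
 \approx\frac{h_T^2}{(h_T+t)^2}\|\bar g\|_T,
 \qquad
 \|\Pi_0\Gamma g\|_T\approx\frac{t^2}{(h_T+t)^2}\|\bar g\|_T .
\]
Together with $(1-\Pi_0)\Gamma g=6d(g-\bar g)$, this proves (S1)--(S4) with
$\delta=6d$. If $d_T\lesssim\min\{1,t/h_T\}$, then $6d_T\|g-\bar g\|_T$ is
bounded by the first term on the right-hand side of (S2).
\end{proof}

\begin{corollary}[error bounds]\label{c:rates}
The DKMT element, and the MITC3+ element with $0\le d_T\lesssim t/h_T$, satisfy
\[
 \err\lesssim\|(1-\Pi_0)\nabla\theta\|+t\|(1-\Pi_0)\gamma\|+\|h^2f\| .
\]
They are locking-free on every uniformly shape-regular sequence of
triangulations with $h_{\max}\to0$. If $\Omega$ is convex, they satisfy
$\err\lesssim h_{\max}\|f\|$, while MITC3+ with a fixed $d$ satisfies
\[
 \err\lesssim\big(h_{\max}+dh_{\max}^2/t\big)\|f\| .
\]
\end{corollary}
\begin{proof}
Combine Lemmas~\ref{l:dkmt} and~\ref{l:mitc} with Theorem~\ref{t:apriori} and
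with Theorem~\ref{t:threshold}(a), which is proved in the next section. On
convex polygons,
$\|\theta\|_{H^2(\Omega)}+t\|\gamma\|_{H^1(\Omega)}\lesssim\|f\|$ holds
uniformly in $t$, see \cite{AF,Falk}. The Poincar\'e inequality then gives the
rates.
\end{proof}

\begin{remark}[choice of the tying distance]
For $d=10^{-4}$, the bound is of optimal order as long as
$t\gtrsim10^{-4}h_{\max}$. This is consistent with the good results reported in
\cite{LLB,KLLB}. The choice $d_T=\min\{10^{-4},t/h_T\}$ leaves the element
unchanged for $t\ge10^{-4}h_T$ and makes it locking-free. Since $d_T>0$, the
element matrix still has only the three rigid body motions in its kernel.
\end{remark}

\section{The locking threshold}\label{s:threshold}

Throughout this section, $h_j\to0$, and the index $j$ refers to the mesh
$\Tcal_j$ and the thickness $t_j$. Comparing the energy of $(w,\theta)$ with
that of $(u_0,\nabla u_0)$ and using weak lower semicontinuity gives the
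well-known limit
\begin{equation}\label{e:kirchhoff}
 \|\nabla(\theta-\nabla u_0)\|+t\|\gamma\|\to0\quad\text{as }t\to0 .
\end{equation}

Suppose that $t_j\to0$. We say that $U_j=(v_j,\eta_j)$ \emph{tends to} $u$ if
$\|U_j\|_j$ is bounded and $v_j\to u$ in $L^2(\Omega)$. By Lemma~\ref{l:stab},
every bounded sequence has a subsequence with this property. Along it, the
fields $g(U_j)$, $Bg(U_j)$, and $\eta_j-R\eta_j$ converge to zero in $L^2$.
Therefore $\eta_j$ and $\Theta(U_j)$ converge to $\nabla u$, weakly in
$[H^1_0(\Omega)]^2$ and strongly in $L^2$. In particular, $u\in H^2_0(\Omega)$
and $v_j\to u$ in $H^1(\Omega)$.

\begin{lemma}[thin limit]\label{l:limit}
Assume Condition~S and $t_j\to0$. Let $p$ be a symmetric positive semidefinite
form on a subspace $X$ of $H^2_0(\Omega)$, and suppose that $X$ is a Hilbert
space for $\Acal(u,u')\coloneqq a(\nabla u,\nabla u')+p(u,u')$. Suppose further
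the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $U_j$ tends to $u$ along a subsequence, then $u\in X$ and
$p(u,u)\le\liminf t_j^{-2}\|\Gamma g(U_j)\|^2$ along that subsequence.
\item For every $u$ in a dense subspace of $X$, some sequence $U_j$ tends to
$u$ with $\|U_j\|_j^2\to\Acal(u,u)$.
\end{enumerate}
Let $u_*$ minimise $F(u)\coloneqq\frac12\Acal(u,u)-(f,u)$ in $X$. Then the
discrete solutions satisfy $w_j\to u_*$ and $\theta_j\to\nabla u_*$ in $H^1$,
and $t_j^2\|\gamma_j\|^2\to p(u_*,u_*)$.
\end{lemma}
\begin{proof}
The discrete solutions are bounded and minimise
$\frac12\|U\|_j^2-(f,v)$. Let $F_j$ denote the minimal values. By (ii),
$\limsup F_j\le F(u_*)$. If a subsequence of the discrete solutions tends to
$u$, then (i) and weak lower semicontinuity give $u\in X$ and
$F(u)\le\liminf F_j$. Hence $u=u_*$, the whole sequence tends to $u_*$, and
$F_j\to F(u_*)$. This means that
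\[
 a(\theta_j,\theta_j)+t_j^2\|\gamma_j\|^2
 \to a(\nabla u_*,\nabla u_*)+p(u_*,u_*).
\]
The lower limit of each term on the left is at least the corresponding term on
the right, so both terms converge. Weak convergence and convergence of the
norms give $\theta_j\to\nabla u_*$ in $H^1$.
\end{proof}

For $u\in C_c^\infty(\Omega)$, we use $U_j\coloneqq(Iu,I\nabla u)$ in (ii). Its
gap $g_j=R(\nabla u-I\nabla u)$ satisfies $|g_j|\le C_uh^2$ pointwise. Hence
\begin{equation}\label{e:recovery}
 \|h^{-1}g_j\|\to0,\qquad \Theta(U_j)\to\nabla u\ \text{ in }H^1,
\end{equation}
where the second statement uses (S1).

\begin{proof}[Proof of Theorem~\ref{t:threshold}(a)]
By a subsequence argument, we may assume that $t_j$ converges. If the limit is
positive, the exact pairs $(\nabla\theta,\gamma)$ converge in $L^2$ because
they depend continuously on $t>0$. The weights in $\Ecal$ are bounded, so
$\Ecal\to0$, and Theorem~\ref{t:apriori} applies.

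If $t_j\to0$, we use Lemma~\ref{l:limit} with $X=H^2_0(\Omega)$ and $p=0$.
Condition (i) is clear. Condition (ii) follows from \eqref{e:recovery}, since
(S2) gives
\[
 t_j^{-1}\|\Gamma g_j\|\lesssim\|h^{-1}g_j\|+C_u\,\delta_jh_j^2/t_j\to0 .
\]
Thus $\theta_j\to\nabla u_0$ in $H^1$ and $t_j\|\gamma_j\|\to0$. By
\eqref{e:kirchhoff}, $\err\to0$.
\end{proof}

On the three-direction mesh, let $\varsigma=1$ on the triangles with
counterclockwise edge vectors $h_j\xi_1,h_j\xi_2,h_j\xi_3$, and let
$\varsigma=-1$ on their point reflections. For $\eta_j\in[S^1_0]^2$, extended
by zero to the mesh of the whole plane, define
\[
 \rho_j\coloneqq h_j^{-1}\varsigma\rot\eta_j .
\]
With $\kappa_j\coloneqq d_jh_j^2/t_j$, equations \eqref{e:twist} and
\eqref{e:mitc} show that MITC3+ satisfies
\begin{equation}\label{e:energy}
 t_j^{-2}\|\Gamma g(U_j)\|^2
 =t_j^{-2}\|\Pi_0\Gamma g(U_j)\|^2+m\kappa_j^2\,\|4\alpha\rho_j\|^2 .
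\end{equation}

\begin{lemma}[checkerboard mode]\label{l:checker}
If $\eta_j\rightharpoonup\nabla u$ in $[H^1_0(\Omega)]^2$ for some
$u\in H^2_0(\Omega)$ and $\rho_j$ is bounded in $L^2$, then
$4\alpha\rho_j\rightharpoonup\Dcal u$ in $L^2(\R^2)$. If
$\eta_j=I\nabla u$ with $u\in C_c^\infty(\Omega)$, the convergence is uniform.
\end{lemma}
\begin{proof}
We write $h=h_j$ and read indices modulo $3$. Let
$c_k\coloneqq(\xi_{k+2}-\xi_{k+1})/3$. The six triangles at a vertex $z$ have
centroids $z\pm hc_k$, signs $\varsigma=\pm1$, and counterclockwise edge
vectors $\pm h\xi_k$ opposite to $z$. In the circulation
$\int_T\rot\eta_j=\int_{\partial T}\eta_j\cdot\tau$, the coefficient of
$\eta_j(z)$ is $-\frac12$ times the opposite edge vector. For
$\varphi\in C_c^\infty(\R^2)$, we obtain
\[
 \sum_T\varphi(x_T)\int_T\rho_j
 =-\frac12\sum_z\eta_j(z)\cdot\sum_{k=1}^3
   \xi_k\big(\varphi(z+hc_k)+\varphi(z-hc_k)\big).
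\]
Since $\sum_k\xi_k=0$, the inner sum equals
$h^2\sum_k\xi_k\,\partial_{c_k}^2\varphi(z)+O(h^4)$. The area per vertex is
$2\alpha h^2$, and $\eta_j\to\nabla u$ in $L^2$. Therefore
\[
 \lim_{j\to\infty}\int_{\R^2}\rho_j\varphi
 =-\frac1{4\alpha}\int_{\R^2}\sum_k\partial_{\xi_k}u\,\partial_{c_k}^2\varphi
 =\frac1{4\alpha}\int_{\R^2}u\sum_k\partial_{\xi_k}\partial_{c_k}^2\varphi .
\]
Any numbers with $s_1+s_2+s_3=0$ satisfy
\[
 \sum_ks_k^3=3s_1s_2s_3,\qquad
 \sum_ks_k(s_{k+2}-s_{k+1})^2=\sum_ks_k^3-12s_1s_2s_3=-9s_1s_2s_3 .
\]
Thus $\sum_k\partial_{\xi_k}\partial_{c_k}^2=-\Dcal$. As $\Dcal$ has odd order,
$4\alpha\rho_j\to\Dcal u$ in the sense of distributions. The $L^2$ bound then
gives the first claim.

Now let $\eta_j=I\nabla u$ with $u$ smooth. The circulation of $\eta_j$ around
$T$ is the error of the trapezoidal rule for
$\int_{\partial T}\nabla u\cdot\tau=0$. Hence
\[
 \varsigma\int_T\rot\eta_j
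 =\frac{h^3}{12}\sum_k\partial_{\xi_k}^3u(x_T)+O(h^4)
 =\frac{h^3}4\,\Dcal u(x_T)+O(h^4).
\]
Division by $h|T|=\alpha h^3$ proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:threshold}(b)]
The assumption $\kappa>0$ forces $t_j\to0$. Let $U_j$ tend to $u$. By
\eqref{e:energy}, $\kappa_j\|\rho_j\|$ is bounded. Lemma~\ref{l:checker} shows
that $u\in X_\Dcal$ and $4\alpha\rho_j\rightharpoonup\Dcal u$.

If $\kappa=\infty$, then $\Dcal u=0$ in $\R^2$. Since $u$ has compact support,
the Fourier transform shows $u=0$. Lemma~\ref{l:limit} applies with $X=\{0\}$.

If $\kappa<\infty$, take $X=X_\Dcal$ and
$p(u,u')=m\kappa^2(\Dcal u,\Dcal u')$. Condition (i) of Lemma~\ref{l:limit}
follows from \eqref{e:energy} and weak lower semicontinuity. For
$u\in C_c^\infty(\Omega)$ and $U_j=(Iu,I\nabla u)$, we have
$t_j^{-1}\|\Pi_0\Gamma g_j\|\lesssim\|h^{-1}g_j\|$. Hence
\eqref{e:recovery}, \eqref{e:energy}, and Lemma~\ref{l:checker} give
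$\|U_j\|_j^2\to\Acal(u,u)$.

For (ii), it remains to show that $C_c^\infty(\Omega)$ is dense in $X_\Dcal$.
Let $u\in X_\Dcal$ and let $\chi$ be smooth. The difference
$\Dcal(\chi u)-\chi\Dcal u$ contains only derivatives of $u\in H^2(\R^2)$ up to
order two, so $\chi u\in X_\Dcal$. Since $\Omega$ is Lipschitz, a partition of
unity splits $u$ into finitely many pieces whose supports can be moved into
$\Omega$ by arbitrarily small translations. Translation and mollification
commute with $\Dcal$, and density follows. Lemma~\ref{l:limit} now gives the
convergence to the solution $u_\kappa$ of \eqref{e:sixth}.

Finally, suppose $u_\kappa=u_0$. If $\kappa<\infty$, test both \eqref{e:sixth}
and the equation for $u_0$ with $u_\kappa$. This gives $\Dcal u_\kappa=0$ and
hence $u_\kappa=0$. For all $\kappa\in(0,\infty]$ we conclude that $u_0=0$,
that is, $f=0$. For $f\neq0$, \eqref{e:kirchhoff} therefore yields
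$\liminf\err\ge\|D^2(u_0-u_\kappa)\|>0$.
\end{proof}

\section{Locking on almost every mesh}\label{s:generic}

In this section, $\Omega$ is simply connected. A field $\eta\in[S^1_0]^2$ then
satisfies $\rot\eta=0$ if and only if $\eta=\nabla q$ for some $q\in Q(\Tcal)$.

\begin{lemma}[generic meshes]\label{l:generic}
Fix the connectivity and the boundary vertices of $\Tcal$. The positions of the
interior vertices for which $Q(\Tcal)\neq\{0\}$ lie in a proper algebraic
subset.
\end{lemma}
\begin{proof}
Call an abstract simplicial triangulation $\mathcal K$ of the closed disc
\emph{admissible} if it has the same boundary vertices as $\Tcal$, and if each
of its edges between two boundary vertices is an edge of $\Tcal$. A
\emph{placement} $\pi$ keeps the boundary vertices at their positions and
assigns arbitrary points of $\R^2$ to the interior vertices. Consider vectors
$\eta(z)\in\R^2$ that vanish at the boundary vertices and satisfy
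\begin{equation}\label{e:system}
 \sum_{k=1}^3\eta(z_k)\cdot\big(\pi(z_{k+1})-\pi(z_{k+2})\big)=0
 \quad\text{for every triangle }z_1z_2z_3\text{ of }\mathcal K .
\end{equation}
For a geometric triangulation, this system expresses $\rot\eta=0$. Call $\pi$
\emph{good} if \eqref{e:system} has only the trivial solution. The maximal
minors of the system are polynomials in $\pi$. If one placement is good, then
so are all placements outside a proper algebraic subset. We show by induction
on the number of interior vertices that every admissible $\mathcal K$ has a
good placement.

Call an edge \emph{inner} if both of its endpoints are interior vertices.
Suppose first that there is no inner edge. The link of each interior vertex $z$
is then a cycle of edges of $\Tcal$. It is a simple closed polygon, so its edge
vectors span $\R^2$. By \eqref{e:system}, they are all orthogonal to $\eta(z)$.
Hence every placement is good.

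Suppose now that inner edges exist. We claim that one of them lies on no
$3$-cycle other than the boundaries of its two triangles. If not, consider the
$3$-cycles that contain an inner edge and do not bound a triangle. Choose one,
say $Z$ with inner edge $zz'$, that encloses the fewest triangles. The enclosed
triangle $zz'y$ has its vertex $y$ strictly inside $Z$, so $zy$ is an inner
edge. Every $3$-cycle through $zy$ lies in the closed region bounded by $Z$ and
encloses fewer triangles than $Z$. By assumption, one of these cycles does not
bound a triangle, which contradicts the choice of $Z$.

Let $zz'$ be an inner edge as in the claim, with adjacent triangles $zz'y_1$
and $zz'y_2$. Contracting $z$ onto $z'$ produces a simplicial triangulation
$\mathcal K'$ of the disc. It is admissible, because no new edge joins two
boundary vertices. By induction, almost every placement of $\mathcal K'$ is
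good. Since $z'$ is interior, we can choose a good one for which $\pi(z')$,
$\pi(y_1)$, and $\pi(y_2)$ are not collinear. Extend it to $\mathcal K$ by
$\pi(z)\coloneqq\pi(z')$. The equations for the two triangles at $zz'$ become
\[
 \big(\eta(z)-\eta(z')\big)\cdot\big(\pi(z')-\pi(y_i)\big)=0,\qquad i=1,2,
\]
so $\eta(z)=\eta(z')$. The remaining equations are then those of
$\mathcal K'$, and $\eta=0$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:generic}]
First fix a mesh $\Tcal$ and let $t\to0$. By Lemma~\ref{l:stab}, $\eta_h$ stays
bounded in the finite-dimensional space $[S^1_0]^2$. By \eqref{e:mitc},
\[
 6d\,\|(1-\Pi_0)g(U_h)\|\le\|\Gamma g(U_h)\|\lesssim t\|f\| .
\]
Since $d>0$, \eqref{e:twist} shows that every accumulation point of $\eta_h$ is
irrotational and hence equals $\nabla q$ with $q\in Q(\Tcal)$. Moreover,
$\Pi_0\nabla\theta_h=\nabla\eta_h$ because $\int_T\nabla b_T=0$. Along the
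corresponding sequence of thicknesses, \eqref{e:kirchhoff} gives
\begin{equation}\label{e:lower}
 \|\Pi_0D^2u_0-D^2q\|=\lim\|\Pi_0\nabla(\theta-\theta_h)\|\le\liminf\err .
\end{equation}
If $Q(\Tcal)=\{0\}$, then $q=0$ for every accumulation point. Together with
Lemma~\ref{l:generic}, this proves (b).

For (a), suppose that the element is locking-free on $(\Tcal_j)$. Then
\eqref{e:lower} implies
\[
 \min_{q\in Q(\Tcal_j)}\|D^2(u_0-q)\|
 \le\|(1-\Pi_0)D^2u_0\|+\sup_{0<t\le1}\err\to0 .
\]
Every function in $C_c^\infty(\Omega)$ is the Kirchhoff solution for some
$f\in L^2(\Omega)$. By density, the approximation property holds for all
$u\in H^2_0(\Omega)$.

Conversely, assume the approximation property. We must show that $\err\to0$ for
every sequence $t_j\in(0,1]$, and we may assume that $t_j$ converges. If the
limit is positive, Theorem~\ref{t:threshold}(a) applies. If $t_j\to0$, let
$u\in H^2_0(\Omega)$ and choose $q_j\in Q(\Tcal_j)$ with $q_j\to u$ in $H^2$.
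The pair $U_j=(Iq_j,\nabla q_j)$ belongs to the discrete space, and its gap
$\nabla Iq_j-R\nabla q_j$ vanishes. Thus $U_j$ tends to $u$, and
$\|U_j\|_j^2=a(\nabla q_j,\nabla q_j)\to a(\nabla u,\nabla u)$.
Lemma~\ref{l:limit} with $X=H^2_0(\Omega)$ and $p=0$, combined with
\eqref{e:kirchhoff}, gives $\err\to0$.
\end{proof}

\begin{remark}[special meshes]
The Powell--Sabin interpolant \cite{PS} shows that the criterion in
Theorem~\ref{t:generic}(a) holds on Powell--Sabin refinements of shape-regular
meshes. On these meshes, MITC3+ is locking-free for every $d$. By
Theorem~\ref{t:generic}(b), a fixed $d>0$ loses this property almost surely
under arbitrarily small perturbations of the interior vertices with an
absolutely continuous joint distribution.
\end{remark}

\section{Concluding remarks}\label{s:remarks}

Condition~S covers further three-node elements. Let $P$ be a linear map on
$N(T)$ that reproduces constants and is uniformly bounded in $L^2(T)$, and let
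$c_0>0$. Since $\|g-Pg\|_T\lesssim\|g-\bar g\|_T$, the choice
\[
 B=0,\qquad \Gamma=t\,(t^2+c_0h_T^2)^{-1/2}P
\]
satisfies (S1)--(S4) with $\delta=0$. The identity $P$ gives the stabilised
MITC3 element \cite{BFS,Lyly}. Taking for $Pg$ the constant field with the same
tangential integrals as $g$ on two selected edges gives the stabilised form of
the discrete shear gap triangle \cite{BBR}. Both therefore satisfy the
regularity-free estimate of Corollary~\ref{c:rates}.

Our results are restricted to flat, clamped plates. We do not treat free edges
or the membrane terms that arise when these elements are used for shells. The
condition $dh^2/t\to0$ is sufficient on all shape-regular meshes, but we have
proved its necessity only on three-direction meshes. On a generic mesh,
Theorem~\ref{t:generic} shows that MITC3+ locks without identifying the
thickness at which this begins.

\end{document}
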